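# The Hausdorff dimension of Julia sets on the boundaries of cubic hyperbolic components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider cubic polynomials with a periodic critical point, and a hyperbolic component $W$ in which the other critical point lies in the immediate basin of that cycle. We show that a generic polynomial in $\partial W$ has a Julia set of Hausdorff dimension two, although the cycle stays superattracting. The reason is that the Jordan curve $\partial W$ winds arbitrarily tightly around small copies of the Mandelbrot set.

## Introduction

Let $\mathcal S_p$ be Milnor's curve of monic centered cubic polynomials $f_a$ with a marked critical point of exact period $p$ [Mi]. Denote the other critical point by $c_a$, the Julia set by $J_a$, and Hausdorff dimension by $\dim$. A hyperbolic component of $\mathcal S_p$ is *adjacent* or *bitransitive* if $c_a$ lies in the immediate basin of the marked cycle. Such a component is a Jordan domain, by Faught [F] and Roesch [R] for $p=1$ and by Wang [W] for all $p$.

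Throughout the paper, $p\ge1$ is arbitrary and $W\subset\mathcal S_p$ is an adjacent or bitransitive component. We ask how large the Julia sets in $\overline W$ can be.

**Theorem A.** *There is a residual subset of $\partial W$ on which $\dim J_a=2$.*

**Theorem B.** *For every $a_*\in\partial W$,*
$$\limsup_{W\ni a\to a_*}\dim J_a=2 .$$
*In particular, the family $z^3+az^2$ contains quasicircle Julia sets of dimension arbitrarily close to two.*

Let $P_\chi(z)=z^2+\chi$, and let $M$ be the Mandelbrot set.

**Theorem C.** *Let $a_*\in\partial W$, and fix a local coordinate on $\mathcal S_p$ at $a_*$. There are affine maps $\iota_j$ tending to the constant $a_*$, integers $n_j$, and affine maps $A_{j,\chi}$ such that:*

(i) *$A_{j,\chi}^{-1}\circ f_{\iota_j(\chi)}^{\,n_j}\circ A_{j,\chi}(z)\to P_\chi(z)$, locally uniformly in $(\chi,z)\in\mathbb C^2$;*

(ii) *every $\chi\in\mathbb C\setminus\operatorname{int}M$ is a limit of points $\chi_j\in\iota_j^{-1}(\partial W)$.*

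Thus suitable magnifications of a single Jordan curve fill the whole exterior of $M$. By (i), they do not accumulate in any hyperbolic component of $M$.

Theorem A has a counterpart for Kleinian groups. A generic group on the boundary of a Bers slice is totally degenerate [B], and its limit set then has dimension two [BJ]. For quadratic polynomials, Shishikura [S] proved that the dimension is generically two on $\partial M$ and on the boundary of each hyperbolic component. Tan Lei [T2] and McMullen [Mc] extended the dimension theory of the bifurcation locus to general families. Boundaries of hyperbolic components of higher degree polynomials were studied by Cao, Wang and Yin [CWY] and by Gao, Wang and Wang [GWW]. The latter obtain hyperbolic sets of dimension close to two in the full parameter space, where the multipliers of the attracting cycles are free to vary.

These results do not apply to $W$. The curve $\partial W$ is nowhere dense in the bifurcation locus, so generic properties of that locus say nothing about it. Nor can the attracting cycle be made indifferent, since its multiplier is zero. To our knowledge it was not known whether $\partial W$ contains even one parameter with $\dim J_a=2$.

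We derive the three theorems from Theorems 1 and 2 of §1. Theorem 1 says that near a Misiurewicz point, $\partial W$ approaches small copies of $M$ along logarithmic spirals in the external coordinate of $M$. The pitch is given by the multiplier of the postcritical cycle. Each spiral ends at the cusp $\chi=1/4$, where the bifurcation of the parabolic point creates cycles that rotate much faster than they expand. Theorem 2 makes such a cycle postcritical. A second application of Theorem 1 then gives arbitrarily tight spirals.

In §2 we describe $\partial W$ by internal angles. The small copies of the quadratic family are constructed in §3, and the winding of the basin boundary is estimated in §4. Theorems 1 and 2 are proved in §5 and §6.

## §1. Definitions and main results

A *hyperbolic set* of a holomorphic map is a compact forward invariant set on which some iterate is uniformly expanding. Following [S], let $\operatorname{hdim}f$ be the supremum of the dimensions of the hyperbolic sets of $f$. It is at most the dimension of the Julia set. We use two known facts.

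**(1.1)** A hyperbolic set persists under holomorphic perturbations that are small in a neighborhood of it, and its dimension varies continuously [S, §§1–3].

**(1.2)** $\sup_{\chi\in\partial M}\operatorname{hdim}P_\chi=2$ [S, Corollary 3].

Let $\Phi_M:\mathbb C\setminus M\to\mathbb C\setminus\overline{\mathbb D}$ be the conformal isomorphism that assigns to $\chi$ the Böttcher coordinate of the critical value of $P_\chi$ [DH1].

Put $F_a=f_a^p$. Let $o_a$ be the point of the marked cycle whose Fatou component $U_a$ contains $c_a$ when $a\in W$, and put $\Gamma_a=\partial U_a$. Let $\mathcal M$ be the set of $a\in\partial W$ for which $c_a$ has a finite orbit. We shall see in §2 that $\mathcal M$ is dense in $\partial W$. For $a\in\mathcal M$, the point $c_a$ lies on $\Gamma_a$ and lands on a repelling cycle.

**Definition.** The *twist* of a number $\lambda$ with $|\lambda|>1$ is
$$\operatorname{tw}(\lambda)=|\operatorname{Arg}\lambda|/\log|\lambda| ,$$
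where Arg is the principal argument. We call $\lambda$ a *postcritical multiplier* of $a\in\mathcal M$ if $\lambda=(F_a^Q)'(\alpha)$, where $\alpha$ is a fixed point of $F_a^Q$ in the forward $F_a$-orbit of $c_a$. The period $Q$ need not be minimal.

**Theorem 1.** *Let $\lambda$ be a postcritical multiplier of $a_0\in\mathcal M$. There are a logarithm $L$ of $\lambda$, affine maps $\iota_m$ tending to the constant $a_0$, integers $Q_m$, and affine maps $A_{m,\chi}$ with the following properties.*

(i) *$A_{m,\chi}^{-1}\circ F_{\iota_m(\chi)}^{Q_m}\circ A_{m,\chi}(z)\to P_\chi(z)$, locally uniformly in $(\chi,z)$.*

(ii) *For each $s>0$ there are points*
$$\chi_m\longrightarrow\chi(s):=\Phi_M^{-1}(e^{sL})$$
*such that $a_m=\iota_m(\chi_m)\in\mathcal M$. Moreover, $F_{a_m}^{Q_m}$ has a fixed point on $\Gamma_{a_m}$ whose multiplier approaches the set of fixed point multipliers of $P_{\chi(s)}$.*

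**Theorem 2.** *For every $S>0$, the parameters in $\mathcal M$ with a postcritical multiplier of twist greater than $S$ are dense in $\partial W$.*

**Proof of Theorem C.** If $\operatorname{tw}(\lambda)>S$, every logarithm $L$ of $\lambda$ satisfies $|\operatorname{Im}L|>S\operatorname{Re}L$. Hence, for any $w$ with $|w|>1$, the spiral $\{e^{sL}:s>0\}$ contains a point $we^x$ with $0\le x\le2\pi/S$.

Fix $j$. The set $\mathbb C\setminus\operatorname{int}M$ is the closure of $\mathbb C\setminus M$. So, if $S$ is large, each of its points in $\{|\chi|\le j\}$ is within $1/j$ of one of finitely many points $\chi(s)$. By Theorem 2, choose $a_0\in\mathcal M$ within $1/j$ of $a_*$, with a postcritical multiplier of twist greater than $S$. Now apply Theorem 1 with $m$ sufficiently large. ∎

**Proof of Theorems A and B.** Let $t<2$. By (1.1), the set $O_t=\{a:\operatorname{hdim}f_a>t\}$ is open. By (1.2), there is $\chi\in\partial M$ with $\operatorname{hdim}P_\chi>t$. Theorem C and (1.1) show that $\iota_j(\chi_j)\in O_t\cap\partial W$ for large $j$. So $O_t\cap\partial W$ is dense in $\partial W$. As in [S], Baire's theorem gives Theorem A. Since $O_t$ is open, it also meets $W$ in every neighborhood of every point of $\partial W$, which gives Theorem B. ∎

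## §2. Internal angles on $\partial W$

For $a\in\overline W$, the map $F_a$ has local degree two at $o_a$, except at the center of $W$, where $c_a=o_a$. Let $\psi_a$ be the inverse Böttcher coordinate:
$$\psi_a(0)=o_a,\qquad F_a(\psi_a(\zeta))=\psi_a(\zeta^2).$$
It is defined on a maximal disc $\{|\zeta|<r_a\}$, with $r_a\le1$.

If $a_0\in\partial W$, then $c_{a_0}$ is not attracted to the marked cycle. Hence $r_{a_0}=1$ and $\psi_{a_0}:\mathbb D\to U_{a_0}$ is an isomorphism. On a smaller disc, $\psi_{a_0}$ is obtained from its germ by finitely many liftings. Therefore $r_a\to1$ and $\psi_a\to\psi_{a_0}$ locally uniformly as $a\to a_0$.

If $a\in W$ is not the center, then $c_a$ lies on the boundary of the image of $\psi_a$. The function
$$\Phi(a)=\psi_a^{-1}(F_a(c_a))$$
is holomorphic, satisfies $|\Phi(a)|=r_a^2$, and extends over the center. Thus $\Phi:W\to\mathbb D$ is proper. Since $W$ is a Jordan domain with compact closure [W], $\Phi$ extends continuously to a covering $\partial W\to\partial\mathbb D$.

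For $a\in\mathcal M$ the map $f_a$ is subhyperbolic, and $c_a$ is strictly preperiodic to a repelling cycle. The bounded Fatou component $U_a$ is then a Jordan domain [DH1]. So
$$\gamma_a(s)=\psi_a(e^{2\pi is})$$
conjugates angle doubling to $F_a|_{\Gamma_a}$. We regard $\gamma_a$ as a periodic function on $\mathbb R$.

**Lemma 2.1.** *If $a_0\in\mathcal M$ and $a\to a_0$ in $\overline W$, then*
$$\sup_{|\zeta|<r_a}|\psi_a(\zeta)-\psi_{a_0}(\zeta)|\to0 .$$

*Proof.* Let $\delta>0$ be small. By subhyperbolicity there is $j$ such that every component of $F_{a_0}^{-j}(D(x,3\delta))$, for $x\in J_{a_0}$, has diameter less than $\delta/4$. Hence, for $a$ near $a_0$, a connected set mapped by $F_a^j$ into $D(x,2\delta)$ has diameter less than $\delta/4$.

Choose $r_*<1$ such that $|\psi_{a_0}(\zeta)-\psi_{a_0}(\zeta/|\zeta|)|<\delta$ for $|\zeta|\ge r_*$, and put $r'=r_*^{1/2^j}$. For $a$ near $a_0$ we have $|\psi_a-\psi_{a_0}|<\delta/4$ on $\{|\zeta|\le r'\}$.

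Suppose that $\zeta$ is a point of least modulus at which this difference equals $\delta$. Let $R$ be the radial segment from $r'\zeta/|\zeta|$ to $\zeta$. Both $F_a^j(\psi_a(R))$ and $F_{a_0}^j(\psi_{a_0}(R))$ lie in a disc $D(x,2\delta)$. So $\psi_a(R)$ and $\psi_{a_0}(R)$ have diameter less than $\delta/4$. The difference at $\zeta$ is then less than $3\delta/4$, a contradiction. ∎

**Lemma 2.2.** (i) *For $a\in\mathcal M$ there is an angle $\tau(a)$ such that $c_a=\gamma_a(\tau(a))$ and $\Phi(a)=e^{4\pi i\tau(a)}$.*

(ii) *$\mathcal M$ is dense in $\partial W$.*

(iii) *Let $a_0\in\mathcal M$, and let $\theta$ be a periodic angle. Every angle $\tau$ that is close enough to $\tau(a_0)$ and lands on $\theta$ under doubling equals $\tau(a)$ for some $a\in\mathcal M$. Moreover $a\to a_0$ as $\tau\to\tau(a_0)$.*

*Proof.* (i) Approach $a$ from $W$ and apply Lemma 2.1. This gives $c_a\in\overline{U_a}$ and $F_a(c_a)=\psi_a(\Phi(a))$.

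For the other parts we use the landing argument of Douady and Hubbard [DH1]. Let $a\in\partial W$ and $\Phi(a)=e^{2\pi it}$, where $2^jt\equiv\theta$ is periodic. Suppose that the internal ray of angle $\theta$ in $U_a$ lands at a repelling point $\alpha$. Take $a'\in W$ tending to $a$ with $\Phi(a')=\rho e^{2\pi it}$. Then
$$F_{a'}^{j+1}(c_{a'})=\psi_{a'}(\rho^{2^j}e^{2\pi i\theta}).$$
The tail of this ray, as far as it is defined, is obtained from a compact segment by iterating the contracting inverse branch near $\alpha$. So the right side tends to $\alpha$, and $a\in\mathcal M$.

(ii) The ray of angle $0$ lands at a fixed point of $F_a$ that is repelling or has multiplier $1$. The second case occurs only on an analytic subset of $\mathcal S_p$ disjoint from $W$, hence at finitely many points of $\partial W$. So all but finitely many parameters with dyadic $t$ belong to $\mathcal M$.

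(iii) Take the point $a\in\partial W$ near $a_0$ with $\Phi(a)=e^{4\pi i\tau}$. Its ray of angle $\theta$ lands at the continuation of the repelling point $\gamma_{a_0}(\theta)$, so $a\in\mathcal M$. By Lemma 2.1, $\tau(a)$ is close to $\tau(a_0)$. Hence $\tau(a)=\tau$ rather than $\tau+\frac12$. ∎

## §3. Small copies of the quadratic family

The construction in this section is standard; see [EE], [DH2], [Mc]. We record how it acts on internal angles.

Fix $a_0$, $\alpha$, $Q$ and $\lambda$ as in §1. Translate the local coordinate so that $a_0=0$, and each dynamical plane so that $c_a=0$. We usually omit the subscript $a$. Put $v=F(0)$ and $\tau_0=\tau(a_0)$. At $a_0$ we have $F^j(v)=\alpha=\gamma(\theta)$ for some $j$ and some periodic angle $\theta$. Also $F''(0)\neq0$ and $(F^j)'(v)\ne0$.

Choose a disc $\Delta$ centered at $0$ so small that, at $a_0$:

- $\overline\Delta$ misses the postcritical set;
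- $(F(z)-v)/z^2$ does not vanish on $\overline\Delta$;
- $\Gamma\cap\overline\Delta$ is contained in the image under $\gamma$ of an open interval of length less than $1/2$.

By Lemma 2.1, $F$ is injective on $\Gamma\cap\Delta$ for all $a\in\mathcal M$ near $a_0$. Choose a closed interval $I_0$ centered at $\tau_0$ with $\gamma(I_0)\subset\Delta$.

We use three univalent inverse branches. On a small linearization disc about $\alpha$, let $g$ be the branch of $F^{-Q}$ fixing $\alpha$, and let $E$ be the branch of $F^{-j}$ sending $\alpha$ to $v$. Let $\kappa$ be an inverse branch of an iterate of $F$ that sends $\overline\Delta$ into that disc, and sends $\gamma(I_0)$ onto an arc of $\Gamma$ with angles near $\theta$. It exists because preimages of $\tau_0$ are dense and pullbacks of $\Delta$ shrink. Since $\alpha$ is postcritical, $\alpha\notin\kappa(\overline\Delta)$.

On the relevant arc, $\gamma$ conjugates each of these branches to an increasing affine map of angles. The branches continue holomorphically to parameters near $a_0$. For nearby $a\in\mathcal M$ they are conjugate to the same affine maps. Indeed, by Lemma 2.1 the two sides of the conjugacy equation are nearby preimages of one point under a locally injective map.

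Put
$$k_m=E\circ g^m\circ\kappa,\qquad G_m=k_m^{-1}\circ F .$$
Then $G_m$ is a restriction of an iterate $F^{Q_m}$. There are increasing affine contractions $T_m$, with $T_m(I_0)\to\{\tau_0\}$, such that for $a\in\mathcal M$ near $a_0$,
$$k_m(\gamma(u))=\gamma(2T_mu),\qquad G_m(\gamma(T_mu))=\gamma(u)\qquad(u\in I_0).\tag{3.1}$$

Let $\ell_a$ be the linearizing coordinate at the continuation of $\alpha$, and let $\lambda_a$ be the multiplier there. Put $\tilde\kappa_a=\ell_a\circ\kappa_a$. Then
$$G_m(z)=\tilde\kappa_a^{-1}\big(\lambda_a^m\,(h(a)+b(a)z^2+O(z^3))\big),\tag{3.2}$$
where $h(0)=0$ and $b(0)\ne0$. The critical relations of a postcritically finite polynomial unfold transversally [LSS], so $h'(0)\ne0$. Write
$$y=G_m(0),\qquad\beta=G_m''(0)/2 .$$
The product $\beta y$ is invariant under linear conjugation.

Substitute $a=\lambda^{-m}x$. Then $\lambda_a^m/\lambda^m\to1$ locally uniformly in $x$. So $y$ converges to $\tilde\kappa_0^{-1}(h'(0)x)$, which has a simple zero $x_0$. Let $x_m\to x_0$ be the corresponding zero of $y$, and define
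$$\iota_m(\chi)=\lambda^{-m}x_m+\lambda^{-2m}\frac{\tilde\kappa_0'(0)^2}{b(0)h'(0)}\,\chi .$$
As $m\to\infty$ and $x\to x_0$, formula (3.2) gives
$$\beta=(1+o(1))\,\lambda^m\frac{b(0)}{\tilde\kappa_0'(0)},\qquad \beta y=(1+o(1))\,\iota_m^{-1}(a).\tag{3.3}$$
It also gives $\beta G_m(z/\beta)=\beta y+z^2+o(1)$, locally uniformly in $z$. This proves Theorem 1(i), with $A_{m,\chi}(z)=z/\beta$.

Note that (3.3) applies whenever $m\to\infty$, $a\to a_0$, and $v=k_m(y)$ with $y\to0$. Indeed, $h(a)=\lambda_a^{-m}\tilde\kappa_a(y)$ forces $a$ to be exponentially small. Hence $\lambda_a^m/\lambda^m\to1$ and $x\to x_0$.

## §4. The winding of the basin boundary

Let $a\in\mathcal M$ be near $a_0$, and let $\tau=\tau(a)$. Choose a continuous determination
$$\Lambda(u,u')=\log\big(\gamma(u')-\gamma(u)\big)\qquad(u<u'<u+1),$$
and set $\Lambda(u',u)=\Lambda(u,u')$. By Lemma 2.1 we can choose these determinations to converge locally uniformly as $a\to a_0$. The imaginary part of $\Lambda$ records how $\Gamma$ winds between two of its points.

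**Lemma 4.1.** *There is a logarithm $L$ of $\lambda$ such that the following estimates hold, uniformly for $u,u'\in I_0$, as $m\to\infty$ and $a\to a_0$ in $\mathcal M$.*

(i) *$\Lambda(2\tau,2u)=2\Lambda(\tau,u)+O(1)$ for $u\ne\tau$.*

(ii) *$\Lambda(2T_mu,2T_mu')=\Lambda(u,u')-mL+o(m)$ for $u\ne u'$.*

(iii) *Fix $\eta>0$. If $\tau\in T_m(I_0)$ and $\eta m\le l\le(1-\eta)m$, then*
$$\Lambda(\tau,T_lu)=-lL/2+o(m).$$

*Proof.* (i) On each side of $\tau$, the difference is a continuous logarithm of $\pm(F(z)-v)/z^2$ at $z=\gamma(u)$. This function has a holomorphic logarithm on $\Delta$, so the difference has bounded oscillation on each side. It is bounded at the endpoints of $I_0$, because $\Lambda$ converges.

(ii) Let $k$ be one of $\kappa,g,E$, and let $T$ be its angle map. The difference $\Lambda(Tu,Tu')-\Lambda(u,u')$ is a continuous logarithm of
$$\frac{k(z')-k(z)}{z'-z},\qquad z=\gamma(u),\ z'=\gamma(u').$$
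The set of pairs $u<u'$ is connected. So the difference agrees with a single holomorphic logarithm of this difference quotient. That logarithm converges as $a\to a_0$, and in particular it is bounded.

For $k=g$, denote its value at the fixed point by $-L_a$. Then $L_a$ tends to a logarithm $L$ of $\lambda$. Since $g$ contracts exponentially, $m$ successive applications of $g$ change $\Lambda$ by $-mL_a+O(1)$. This proves (ii).

(iii) The points $v=\gamma(2\tau)$ and $\gamma(2T_lu)$ are the images under $E\circ g^l$ of a point of $g^{m-l}\kappa(\gamma(I_0))$ and a point of $\kappa(\gamma(I_0))$. The angle of the first point tends to $\theta$, while the angle of the second stays away from $\theta$. So $\Lambda$ is bounded at this pair. The proof of (ii) gives $\Lambda(2\tau,2T_lu)=-lL+o(m)$. Now apply (i). ∎

## §5. Logarithmic spirals around the Mandelbrot set

We prove Theorem 1(ii). We prescribe the critical orbit along $\Gamma$, and then recover the Böttcher coordinate of the critical value from the winding of $\Gamma$.

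Fix $s>0$ and small numbers $\varepsilon,\eta>0$. Choose a closed interval $I\subset I_0$ centered at $\tau_0$ with $\gamma_{a_0}(I)\subset D(0,\varepsilon)$. All statements below hold for large $m$. We write $T=T_m$ and $G=G_m$.

**Step 1. The parameter.** Choose $n$ with $m/2<2^{n-1}s\le m$. Then choose an integer $l\in[\eta m,(1-\eta)m]$ such that
$$\frac{m-l/2}{2^{n-1}}=s\,(1+O(\eta)).\tag{5.1}$$
Fix an angle $u_0\in I_0$ that lands on $\theta$ under doubling, and put
$$u_*=T_lu_0,\qquad\tau=T^nu_* .$$
The angle $\tau$ lands on $\theta$ and tends to $\tau_0$. By Lemma 2.2(iii), $\tau=\tau(a)$ for a parameter $a\in\mathcal M$ tending to $a_0$.

Put $z_i=\gamma(T^iu_*)$. By (3.1),
$$G(z_{i+1})=z_i,\qquad z_n=0,\qquad z_{n-1}=y .$$
In particular $y\to0$, so (3.3) holds. Let $\Gamma_i\subset\gamma(I)$ be the arc from $z_{i+1}$ to $z_i$. Then $G$ maps $\Gamma_{i+1}$ homeomorphically onto $\Gamma_i$.

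**Step 2. The winding of $\Gamma_0$.** By Lemma 4.1(iii),
$$\Lambda(\tau,u_*)=-lL/2+o(m).$$
Hence $|z_0|=|\lambda|^{-l/2+o(m)}$. On the other hand, the arc $\gamma(TI)$ contains $0$ and $y$ and has diameter $O(|\lambda|^{-m/2})=o(|z_0|)$. Therefore
$$\Lambda(T^{n-1}u_*,u_*)=\Lambda(\tau,u_*)+o(1).$$
Lemma 4.1(i) and (ii) now give
$$2\Lambda(\tau,Tu_*)=\Lambda(T^{n-1}u_*,u_*)-mL+o(m)=-(m+l/2)L+o(m).$$
The variation of $\log z$ along $\Gamma_0$ is thus
$$\Lambda(\tau,u_*)-\Lambda(\tau,Tu_*)=\tfrac12(m-l/2)L+o(m).\tag{5.2}$$

**Step 3. Straightening.** We use the surgery of Douady and Hubbard [DH2]. Define $r$ by $|\beta|r^2=4\varepsilon$. By (3.2),
$$G(z)=y+\beta z^2(1+O(\varepsilon))\qquad(|z|\le3r).$$
We have $\gamma(TI)\subset D(0,r)$ and $r=o(|z_0|)$.

Interpolate between $G$ on $\{|z|\le r\}$ and $\beta z^2$ on $\{|z|\ge2r\}$, by applying a cutoff function to $\log(G(z)/\beta z^2)$. This gives a quasiregular map $\hat G$ of degree two with dilatation $1+O(\varepsilon)$. It sends $\{|z|\ge r\}$ outside $D(0,3\varepsilon)$. Thus an orbit meets the interpolation annulus at most once.

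Consequently there is a $(1+O(\varepsilon))$-quasiconformal map $\varphi$, conformal for $|z|>2r$, such that
$$\varphi(0)=0,\qquad\varphi\circ\hat G=P_{\chi'}\circ\varphi$$
for some $\chi'$. Let $H$ and $B$ be the Green function and the Böttcher coordinate of $P_{\chi'}$, composed with $\varphi$. The function $B$ is defined on $\Omega=\{H>H(0)\}$, and $B(z)=\beta z$ for $|z|\ge2r$. Also
$$H(0)=2^{-n}H(z_0),\qquad B(z_{n-1})=\Phi_M(\chi').$$

**Step 4. The arcs $\Gamma_0,\dots,\Gamma_{n-2}$ lie in $\Omega$.** We claim that $H>H(z_0)/4$ on $\Gamma_0$.

Suppose that $z\in\Gamma_0$ and $H(z)\le H(z_0)/4$. Then $|\hat G^2(z)|\le|z_0|$, so $z$ and $\hat G(z)$ lie in $D(0,r)$. There $\hat G=G$ is an iterate of $F$, so $G(z)$ and $G^2(z)$ belong to $\Gamma$. Since $z_0\to0$, Lemma 2.1 shows that $G^2(z)=\gamma(u)$ for some $u\in I$. The injectivity of $F$ on $\Gamma\cap\Delta$, together with (3.1), gives first $G(z)=\gamma(Tu)$ and then $z=\gamma(T^2u)$.

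Now $u_*\notin TI$, because $|z_0|>r$. So the interval $T^2I$ contains the fixed point of $T$ but not $Tu_*$. It is therefore disjoint from the interval between $Tu_*$ and $u_*$. This contradicts $z\in\Gamma_0$ and proves the claim.

For $i\ge1$ the arc $\Gamma_i$ lies in $D(0,r)$. Hence, for $i\le n-2$,
$$H>2^{-i-2}H(z_0)\ge H(0)\quad\text{on }\Gamma_i .$$

**Step 5. The external coordinate.** The function $B(z)/\beta z$ has a continuous logarithm on the simply connected domain $\Omega\cup\{\infty\}$, vanishing for $|z|\ge2r$. On $\{|z|\ge|z_1|\}$ the ratio $\hat G(z)/\beta z^2$ is close to $1$, and $|\hat G(z)|>2r$. This connected set therefore lies in $\Omega$, and the logarithm equals $\frac12\log(\hat G(z)/\beta z^2)$ there, which is bounded.

Let $Z/2$ be the variation of $\log B$ along $\Gamma_0$. Comparing with (5.2), we obtain
$$Z=(m-l/2)L+o(m).\tag{5.3}$$

By Step 4, the variation of $\log B$ along $\Gamma_i$ is $Z/2^{i+1}$ for $i\le n-2$. Summing these variations gives
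$$B(z_i)=B(z_0)\exp(-Z+Z/2^i)\qquad(0\le i\le n-1).$$
The relation $B(z_1)^2=B(z_0)$ forces $B(z_0)=e^Z$. Hence, by (5.1) and (5.3),
$$\Phi_M(\chi')=\exp(Z/2^{n-1})=\exp\big(sL+O(\eta)+o(1)\big).\tag{5.4}$$

**Step 6. Conclusion.** Choose a linear map $A$ with $\varphi(A(1))=1$. Then $\varphi\circ A$ fixes $0$, $1$ and $\infty$. So it is uniformly close to the identity on any given compact set when $\varepsilon$ is small.

The set $D(0,r)$ contains $\{H\le H(z_0)/2\}$, and $H(z_0)\to\infty$. Therefore $A^{-1}\circ G\circ A$ is close to $P_{\chi'}$ on any given disc. By Cauchy's estimates, the invariant $\beta y$ is close to $\chi'$. By (3.3) and (5.4), the number
$$\limsup_{m\to\infty}|\iota_m^{-1}(a)-\chi(s)|$$
can be made arbitrarily small by the choice of $\varepsilon$ and $\eta$.

Finally, the image under $\gamma$ of the fixed point of $T$ is a fixed point of $G$ on $\Gamma$. The map $\varphi$ sends it to a fixed point of $P_{\chi'}$, and the two multipliers are close by the same estimates. Letting $\varepsilon$ and $\eta$ tend to zero sufficiently slowly with $m$ completes the proof of Theorem 1. ∎

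## §6. Periodic points with large twist

**Proof of Theorem 2.** By Lemma 2.2(ii) it suffices to approximate a given $a_0\in\mathcal M$. Apply Theorem 1 at $a_0$.

As $s\to0$, the point $e^{sL}$ stays at bounded hyperbolic distance from $e^{s\operatorname{Re}L}$ in $\mathbb C\setminus\overline{\mathbb D}$. Since $\Phi_M^{-1}$ maps $(1,\infty)$ onto $(1/4,\infty)$, Koebe's theorem gives $\chi(s)\to1/4$.

The fixed points of $P_{\chi(s)}$ have multipliers $1\pm w$, where $w^2=1-4\chi(s)$. Both are repelling, because $\chi(s)\notin M$. The two inequalities $|1\pm w|>1$ imply
$$|\operatorname{Re}w|<|w|^2/2 .$$
Consequently
$$\log|1\pm w|=O(|w|^2),\qquad|\operatorname{Arg}(1\pm w)|=(1+o(1))|w| .$$
For small $s$, both multipliers therefore have twist greater than $S$.

Fix such an $s$. Theorem 1(ii) gives $a_1\in\mathcal M$, arbitrarily close to $a_0$, and a periodic point $\gamma_{a_1}(\theta_1)$ whose multiplier under some iterate has twist greater than $S$. Angles that land on $\theta_1$ are dense. So Lemma 2.2(iii) gives $a_2\in\mathcal M$, arbitrarily close to $a_1$, whose free critical orbit lands on $\gamma_{a_2}(\theta_1)$. By Lemma 2.1 this point tends to $\gamma_{a_1}(\theta_1)$ as $a_2\to a_1$. Its multiplier is then a postcritical multiplier of twist greater than $S$. ∎

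**Remarks.** (i) The similarity between parameter and dynamical planes at a Misiurewicz point [T1] accounts for the spiral of $\partial W$ around $a_0$ itself. It is also familiar from computer pictures that a small Mandelbrot set is surrounded by iterated square roots of the patterns passed on the way to it. Theorem 1 makes this precise for the single curve $\partial W$. Taking a square root halves both the modulus of an annulus and the number of turns across it, so the pitch of the spiral is preserved.

(ii) By Theorem C, every point of the unit circle is a limit of multipliers of repelling cycles of maps in $W$. Theorem C also shows that no subarc of $\partial W$ is porous.

(iii) We have not determined the Hausdorff dimension of $\partial W$ or of the curves $\Gamma_a$. The latter have zero area by Gao, Zeng and Zheng [GZZ]. The hyperbolic sets used above come from the small quadratic Julia sets and need not lie on $\Gamma_a$.
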